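\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{DEF}{Definition}[section]
\newtheorem{REM}[DEF]{Remark}
\newtheorem{TM}[DEF]{Theorem}
\newtheorem{PROP}[DEF]{Proposition}
\newtheorem{LM}[DEF]{Lemma}
\newtheorem{COR}[DEF]{Corollary}
\numberwithin{equation}{section}

\title{Harnack inequality for subordinate random walks\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We multiply the transition probabilities of a subordinate random walk on $\Z^d$ by bounded random weights which are independent from site to site and symmetric in distribution. The resulting Markov chain is in general neither reversible nor balanced, and the weights need not be close to one. We prove the scale invariant Harnack inequality on all large balls, with a deterministic constant, when the tail index of the steps is smaller than $2d/3$ and different from $2$. For $d\ge3$ this includes all stable-like subordinate random walks. For $d\ge4$ it includes diffusive walks with finite variance.
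\end{abstract}

\section{Introduction}

Let $(Z_m)_{m\ge0}$ be the simple random walk on $\Z^d$ started at the origin. Let $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\mu(dt)$ be a Bernstein function with $\phi(1)=1$. The subordinate random walk of \cite{BS} has the step distribution
\[
p(z):=\sum_{m\ge1}c_m\,P(Z_m=z),\qquad c_m:=\int_0^\infty\frac{t^m}{m!}e^{-t}\mu(dt).
\]
The only property of $p$ that we use, besides symmetry, is
\begin{equation}\label{eq:p}
p(z)\asymp j(1\vee|z|),\qquad j(r):=\frac1{r^d\psi(r)},
\end{equation}
where $\psi$ is increasing, $\psi(1)=1$, and for some $0<\alpha_1\le\alpha_2$ and $a_1,a_2>0$,
\begin{equation}\label{eq:scaling}
a_1\Big(\frac Rr\Big)^{\alpha_1}\le\frac{\psi(R)}{\psi(r)}\le a_2\Big(\frac Rr\Big)^{\alpha_2},\qquad 1\le r\le R.
\end{equation}
There are two basic examples. If $\phi$ is a complete Bernstein function with lower and upper scaling at zero of indices $0<\gamma_1\le\gamma_2<1$, then \eqref{eq:p} holds with $\psi(r)=1/\phi(r^{-2})$ and $\alpha_i=2\gamma_i$; see \cite[Proposition 3.2]{MS}. If $c_m\asymp m^{-1-\alpha/2}$ with $\alpha>2$, then the Gaussian bounds for $Z$ give \eqref{eq:p} with $\psi(r)=r^\alpha$. In this case the steps have finite variance.

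An \emph{environment} is a family $\omega=(\omega_x)_{x\in\Z^d}$ of probability distributions on $\Z^d$. The walk in the environment $\omega$ jumps from $x$ to $x+z$ with probability $\omega_x(z)$. We assume that under a probability measure $\PP$ the rows $\omega_x$ are independent and identically distributed, that
\begin{equation}\label{eq:ell}
\kappa\,p(z)\le\omega_x(z)\le\kappa^{-1}p(z),\qquad x,z\in\Z^d,
\end{equation}
for some $\kappa\in(0,1]$, and that
\begin{equation}\label{eq:sym}
(\omega_0(z))_{z\in\Z^d}\ \text{ and }\ (\omega_0(-z))_{z\in\Z^d}\ \text{ have the same law.}
\end{equation}
The constant $\kappa$ may be arbitrarily small. Condition \eqref{eq:sym} concerns only the law of the environment, so every site may carry a drift of order one.

\begin{DEF}
Let $Lf(x):=\sum_z\omega_x(z)(f(x+z)-f(x))$. A function $f:\Z^d\to[0,\infty)$ is harmonic in $B\subset\Z^d$ if $Lf=0$ in $B$, and superharmonic in $B$ if $Lf\le0$ in $B$.
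\end{DEF}

Put $B(x,r):=\{y\in\Z^d:|y-x|<r\}$ and $B_r:=B(0,r)$. The following is our main result.

\begin{TM}[Harnack inequality]\label{tm:main}
Assume \eqref{eq:p}--\eqref{eq:sym}. Suppose that $\alpha_2<2d/3$, and that either $\alpha_2<2$ or $\alpha_1>2$. For each $a<1$ there are deterministic constants $c_a<\infty$ and $c>0$ such that the following holds for every $x\in\Z^d$ and every large $n$. With $\PP$-probability at least $1-\exp(-n^c)$, every $f:\Z^d\to[0,\infty)$ which is harmonic in $B(x,n)$ satisfies
\begin{equation}\label{eq:harnack}
f(x_1)\le c_af(x_2),\qquad x_1,x_2\in B(x,an).
\end{equation}
\end{TM}

\begin{COR}\label{cor:main}
Under the same assumptions, for $\PP$-almost every $\omega$ there is $n_0=n_0(\omega,a)$ such that \eqref{eq:harnack} holds for all $n\ge n_0$ and $|x|\le n$. For $\PP$-almost every $\omega$, all non-negative functions which are harmonic in $\Z^d$ are constant.
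\end{COR}

For $d\ge3$ the theorem applies to every walk from the first example, whatever the strength of the disorder. For $d\ge4$ it also applies to the second example with $2<\alpha<2d/3$.

\begin{REM}
The theorem has no deterministic counterpart when $\alpha_1>1$ and $d\ge2$. Let all rows be equal and have mean $v\ne0$. By the law of large numbers, the walk from $x$ leaves $B_n$ within distance $o(n)$ of the point where the ray $x+tv$ meets the sphere. Hence \eqref{eq:harnack} fails for the harmonic measure of a neighbourhood of that point. Choosing between this environment and its reflection by one coin toss shows that independence cannot be replaced by stationarity.
\end{REM}

The Harnack inequality for subordinate random walks was proved by Mimica and \v{S}ebek \cite{MS}, and its parabolic version by Cygan and \v{S}ebek \cite{CS}. For walks which are not translation invariant, the known results rest on one of two structures. The first is reversibility; see \cite{BL1,CKW} for long jumps. The second is that the walk is balanced, so that it has no local drift; see \cite{KT,BL2,BCDG}. The homogenization results for stable-like processes in \cite{CCKW,CY} likewise require a balanced environment or a divergence-free drift.

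Without such structure much less is known. Diffusive behaviour was proved for small isotropic perturbations of the simple random walk and of Brownian motion in $d\ge3$ \cite{BK,SZ}, and for walks with a high-dimensional simple random walk component \cite{BSZ}. For general nearest-neighbour environments, the directional zero--one law in $d\ge3$ was obtained only recently \cite{OAI}. For L\'evy flights of index $\alpha<2$, Fogedby \cite{F} predicted that a \emph{weak} random drift is irrelevant when $d>2\alpha-2$. We know of no earlier Harnack inequality for an i.i.d.\ environment of arbitrary strength that is neither reversible nor balanced, in a regime where the local drift dominates at small scales. We do not claim that the bound $2d/3$ is optimal. Our method does not treat the index $2$, the planar range $4/3\le\alpha<2$, finite variance in $d=3$, or bounded jumps.

Section \ref{sec:prel} fixes the framework. In Section \ref{sec:conc} we show that quenched expectations concentrate when the starting point is spread over much more than $t^{3/2}$ sites, where $t$ is the running time. The proof combines an energy estimate with the hybrid argument of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} and with Herbst's argument \cite{Le}. Revealment was used earlier to compare quenched and annealed probabilities in percolation \cite{AGMT}. Long jumps spread the walk over about $t^{d/\alpha_2}$ sites, which explains the condition $\alpha_2<2d/3$.

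In Section \ref{sec:exit} we obtain exit time estimates by a doubling argument in the spirit of \cite{MW}. Section \ref{sec:gauss} treats the case of finite variance, where jumps across a ball are too rare to give the Harnack inequality directly. There we prove a quantitative central limit theorem and refine it through successively shorter times, an idea also used in \cite{BCR}. In Section \ref{sec:harnack} we prove Theorem \ref{tm:main} by an iteration of the type used in \cite{BL2}; see \cite{BCDG} for the passage from homogenization to a Harnack inequality in the balanced case.

The letters $c,C$ denote positive deterministic constants which may change from line to line. They may depend on $d$, $p$, the law of $\omega_0$ and on exponents fixed earlier. We write $f\asymp g$ if $cg\le f\le Cg$. A dyadic number is a power of $2$. The hypotheses of Theorem \ref{tm:main} are in force throughout.

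\section{Preliminaries}\label{sec:prel}

In this section we pass to continuous time, single out a part of the jumps which does not depend on the environment, and introduce a convention for events of high probability.

\subsection{Continuous time}

From now on $X=(X_s)_{s\ge0}$ is the Markov chain with generator $L$. It has the same harmonic functions as the discrete time walk. We write $P_x,E_x$ for its law and expectation in a fixed environment, and $P_\pi,E_\pi$ if $X_0$ has law $\pi$. Expectation over $\omega$ is denoted by $\EE$. Put $Y_s:=X_s-X_0$, let $\tau_B$ be the exit time from $B$, and let
\[
\Gamma h(x):=\sum_z\omega_x(z)(h(x+z)-h(x))^2=L(h^2)(x)-2h(x)Lh(x).
\]
By $\zeta_t$ we denote an exponential time with mean $t$, independent of $X$. For $\tau=\tau_{B(x,\lambda)}$, the strong Markov property and the lack of memory of $\zeta_t$ give
\begin{equation}\label{eq:ott}
e^{-1}P_x(\tau\le t)\le P_x(\tau<\zeta_t)\le P_x\big(|Y_{\zeta_t}|\ge\tfrac\lambda2\big)+E_x\big[P_{X_\tau}\big(|Y_{\zeta_t}|\ge\tfrac\lambda2\big);\tau<\zeta_t\big].
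\end{equation}

Let $\sigma_r^2:=\sum_{|z|\le r}|z|^2p(z)$ and $b_r:=\sum_{|z|\le r}|z|p(z)$. Summation over dyadic shells gives, for $r\ge1$,
\begin{equation}\label{eq:sums}
\sum_{|z|\ge r}p(z)\asymp\frac1{\psi(r)},\qquad \sigma_r^2\ge\frac{c\,r^2}{\psi(r)},\qquad b_r\le\sigma_r.
\end{equation}
If $\alpha_1>2$, then $\sigma_r\le C$. If $\alpha_2<2$, then
\begin{equation}\label{eq:sums2}
\sigma_r^2\le\frac{Cr^2}{\psi(r)},\qquad b_r\le Cr^{-c}\sigma_r.
\end{equation}
The last bound holds because the shell of radius $\rho\le r$ contributes at most $C\rho/\psi(\rho)\le C\sigma_r(\rho/r)^{1-\alpha_2/2}\rho^{-\alpha_1/2}$ to $b_r$.

\subsection{Kicks}

Since $\alpha_2<2d/3$, we can fix $\beta\in(0,1)$ and $\gamma\in(0,1]$ with $(1-\beta)d/\alpha_2\ge3/2+\gamma$. Put $\ell_t:=t^{(1-\beta)/\alpha_2}$ and let $\pi^t_y$ be the uniform distribution on $B(y,\ell_t)$. By \eqref{eq:p} and \eqref{eq:scaling},
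\begin{equation}\label{eq:kick}
t^{3/2}\max_z\pi_0^t(z)\le Ct^{-\gamma},\qquad \pi_0^t(z)\le Ct^{1-\beta}p(z).
\end{equation}
Suppose that $q\,\pi_0^t\le\kappa p$. Then $X$ can be built from a Poisson clock of rate $q$. At each ring the walk makes an independent jump with law $\pi_0^t$, and between the rings it moves with the rates $\omega_x-q\pi_0^t$. We call the jumps made at the rings \emph{kicks}.

\subsection{Typical assertions}

An assertion about $\omega$ which depends on a parameter $r$ holds \emph{typically in $r$} if, for some $c>0$ and all large $r$, it fails with $\PP$-probability at most $\exp(-r^c)$. We state such assertions for the walk started at the origin. By stationarity and a union bound, each of them holds typically for all starting points in $B_{r^K}$ at once, where $K$ is any fixed number. Similarly, we may impose it for polynomially many values of the parameter, all at least a fixed power of $r$. We use this without further comment.

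\section{Concentration estimates}\label{sec:conc}

The result of this section is applied not only to $X$, but also to $X$ with some jumps removed. We therefore consider i.i.d.\ rates $\omega_x$ of total mass at most $1$ which satisfy \eqref{eq:ell} with an arbitrary deterministic function in place of $p$. Fix $t\ge1$, a deterministic distribution $\pi$, and a deterministic function $f:\Z^d\to[-1,1]$. Put
\[
U(\omega):=E_\pi f(X_{\zeta_t}).
\]
Let $\delta_y(\omega)$ be the supremum of $|U(\omega')-U(\omega)|$ over all admissible $\omega'$ which agree with $\omega$ off the site $y$.

\begin{LM}\label{lm:inf}
For every $\omega$ we have $\sum_y\delta_y(\omega)\le\kappa^{-4}\sqrt t$.
\end{LM}

\begin{proof}
Let $h(x):=E_xf(X_{\zeta_t})$ and $G(y):=E_\pi\int_0^{\zeta_t}\one_{\{X_s=y\}}ds$. Then $Lh=(h-f)/t$ and $\sum_yG(y)=t$. Therefore
\[
\Gamma h=-(t^{-1}-L)h^2+t^{-1}(2hf-h^2)\le-(t^{-1}-L)h^2+t^{-1}f^2 .
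\]
Summing against $G$ gives
\begin{equation}\label{eq:energy}
\sum_yG(y)\Gamma h(y)\le E_\pi f^2(X_{\zeta_t})-\sum_x\pi(x)h^2(x)\le1.
\end{equation}

Let $\omega'$ agree with $\omega$ off $y$, and let $G'$ be the corresponding function. The probability $H(x)$ of visiting $y$ before $\zeta_t$, starting from $x$, does not depend on $\omega_y$. We have
\[
G(y)=\frac{\sum_x\pi(x)H(x)}{t^{-1}+\sum_z\omega_y(z)(1-H(y+z))}.
\]
Since $\omega'_y\ge\kappa^2\omega_y$, it follows that $G'(y)\le\kappa^{-2}G(y)$. By the resolvent identity and $|\omega'_y-\omega_y|\le\kappa^{-2}\omega_y$,
\[
|U(\omega')-U(\omega)|=G'(y)\Big|\sum_z(\omega'_y-\omega_y)(z)\,(h(y+z)-h(y))\Big|\le\kappa^{-4}G(y)\sqrt{\Gamma h(y)}.
\]
We sum over $y$ and use the Cauchy--Schwarz inequality and \eqref{eq:energy}.
\end{proof}

\begin{PROP}\label{prop:conc}
Let $v:=\kappa^{-4}t^{3/2}\max_x\pi(x)$. For every $\lambda>0$,
\[
\PP(|U-\EE U|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{8v}\Big).
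\]
\end{PROP}

\begin{proof}
Let $\omega'$ be an independent copy of $\omega$, and let $\omega^y$ be $\omega$ with the row at $y$ replaced by $\omega'_y$. Run the walk in $\omega$ from $\pi$ up to time $\zeta_t$. Let $y_1,\dots,y_R$ be the distinct sites it visits, in the order of first arrival. Let $\omega^{(k)}$ be $\omega$ with the rows at $y_1,\dots,y_k$ replaced by those of $\omega'$.

Up to its arrival at $y_k$, the walk has used only the rows at $y_1,\dots,y_{k-1}$. Hence, given $\{R\ge k,\ y_k=y\}$, the pair $(\omega^{(k-1)},\omega^{(k)})$ has the law of $(\omega,\omega^y)$. For the same reason $\omega^{(R)}$ has law $\PP$ and is independent of the path. For bounded $g$ we thus get, by telescoping,
\begin{align*}
\EE[Ug]-\EE U\,\EE g&=\EE E_\pi\big[f(X_{\zeta_t})\big(g(\omega^{(0)})-g(\omega^{(R)})\big)\big]\\
&\le\sum_y\EE P_\pi(y\text{ is visited})\ \EE|g(\omega)-g(\omega^y)|.
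\end{align*}
By stationarity, $\EE P_\pi(y\text{ is visited})\le\max\pi\cdot\EE E_0R\le2t\max\pi$.

Take $g=e^{uU}$ with $u>0$. Since $\omega$ and $\omega^y$ are exchangeable,
\[
\EE|g(\omega)-g(\omega^y)|=2\EE(g(\omega)-g(\omega^y))_+\le2u\,\EE\big[e^{uU}\delta_y\big].
\]
Lemma \ref{lm:inf} now gives $\EE[(U-\EE U)e^{uU}]\le4uv\,\EE e^{uU}$. Integrating in $u$, we obtain $\log\EE e^{u(U-\EE U)}\le2vu^2$. The claim follows from Markov's inequality, applied to $U$ and to $-U$.
\end{proof}

\section{Exit time estimates}\label{sec:exit}

In this section we show that the local drifts do not accumulate. By the \emph{$r$-truncated walk} we mean $X$ with all jumps longer than $r$ suppressed.

\begin{PROP}\label{prop:second}
Fix $\varepsilon\in(0,1)$ and put $A_r:=1+r^\varepsilon b_r^2/\sigma_r^2$. Typically in $r$, the $r$-truncated walk satisfies
\[
E_0|Y_{\zeta_t}|^2\le CA_r\sigma_r^2\,t\qquad\text{for all dyadic } t\in[1,\psi(r)].
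\]
\end{PROP}

\begin{proof}
Splitting $Y$ into a martingale and the integral of the local drift, we get
\begin{equation}\label{eq:crude}
E_x|Y_{\zeta_t}|^2\le C_0(\sigma_r^2t+b_r^2t^2)
\end{equation}
for all $x$, $t$ and $\omega$. Put $W_t^2:=C_0A_r\sigma_r^2t$, $\rho:=r^{d+2}$ and $R_t:=\rho^2-3\rho\log_2t$. We prove by induction on dyadic $t\le\psi(r)$ that
\begin{equation}\label{eq:ind}
E_x|Y_{\zeta_t}|^2\le\lambda_tW_t^2,\qquad|x|\le R_t,
\end{equation}
with $\lambda_t\le2$. For $t\le r^\varepsilon$ this holds with $\lambda_t=1$ by \eqref{eq:crude}.

Since $\psi(r)\le Cr^d$, the walk travels farther than $\rho$ before time $\zeta_{2\psi(r)}$ with probability at most $Ce^{-cr}$. By \eqref{eq:crude}, this event contributes at most $r^Ce^{-cr}$ to each expectation below. Such terms are absorbed in the other errors, and we omit them.

Let $r^\varepsilon/2\le t\le\psi(r)$ be dyadic. Then $\ell_t\le r$, and $\ell_t^2\le CW_t^2$ by \eqref{eq:sums}. Put $\Lambda:=t^{\gamma/4}W_t$ and $f_y(w):=(w-y)\one_{\{|w-y|\le\Lambda\}}$. By \eqref{eq:sym}, $\EE E_{\pi_y^t}f_y(X_{\zeta_t})=0$. We apply Proposition \ref{prop:conc} to the coordinates of $f_y/\Lambda$ with $\lambda=t^{-3\gamma/8}/d$. By \eqref{eq:kick}, typically in $r$,
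\begin{equation}\label{eq:good}
|E_{\pi_y^t}f_y(X_{\zeta_t})|\le t^{-\gamma/8}W_t\qquad\text{for all such }t\text{ and all }|y|\le\rho^2.
\end{equation}
We fix an environment satisfying \eqref{eq:good}, and assume \eqref{eq:ind} up to $t$.

Put $m(y):=E_{\pi_y^t}(X_{\zeta_t}-y)$. Removing the cut-off in \eqref{eq:good} costs at most $C(\ell_t^2+W_t^2)/\Lambda$. Hence
\begin{equation}\label{eq:m}
|m(y)|\le Ct^{-\gamma/8}W_t,\qquad|y|\le R_t-r.
\end{equation}
By \eqref{eq:kick} there is a dyadic $t'\asymp t^{1-\beta}$ such that kicks with law $\pi_0^t$ can be performed at rate $q:=2/t'$. Let $\nu$ be the time of the first kick. Then
\[
E_xY_{\zeta_t}=E_xY_{(\nu\wedge\zeta_t)-}+E_x[m(X_{\nu-});\nu<\zeta_t].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:ind} at $t'$,
\begin{align*}
E_x|Y_{(\nu\wedge\zeta_t)-}|&\le2q\int_0^\infty E_x[|Y_s|;\nu>s]\,ds\le2q\int_0^\infty e^{-qs/2}\big(E_x|Y_s|^2\big)^{1/2}ds\\
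&\le4\big(E_x|Y_{\zeta_{t'}}|^2\big)^{1/2}\le Ct^{-\beta/2}W_t .
\end{align*}
Together with \eqref{eq:m}, this gives
\begin{equation}\label{eq:mean}
|E_xY_{\zeta_t}|\le Ct^{-c}W_t,\qquad|x|\le R_t-2\rho.
\end{equation}

The time $\zeta_{2t}$ is the sum of $N$ independent copies of $\zeta_t$, where $N$ is independent of them and $P(N\ge i)=2^{1-i}$. We expand the square of the sum of the corresponding increments. The diagonal terms are bounded by \eqref{eq:ind}. In each remaining term we condition on the past and apply \eqref{eq:mean} to the later increment. For $|x|\le R_{2t}$ this yields
\[
E_x|Y_{\zeta_{2t}}|^2\le2\lambda_tW_t^2+Ct^{-c}W_t^2\sum_{i\ge2}(i-1)2^{1-i}\le(\lambda_t+Ct^{-c})W_{2t}^2 .
\]
The sum of $Ct^{-c}$ over dyadic $t\ge r^\varepsilon/2$ is less than $1$ for large $r$. This closes the induction.
\end{proof}

We now return to the walk $X$.

\begin{PROP}\label{prop:exit}
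\textup{(i)} If $\alpha_2<2$, there is $c>0$ such that, typically in $r$,
\[
P_0(\tau_{B_r}\le c\psi(r))\le1/2.
\]
\textup{(ii)} Let $\alpha_1>2$ and $\gamma_0:=(\alpha_1-2)/4$. For every $\varepsilon\in(0,1/2)$, typically in $t$,
\[
P_0\Big(\sup_{s\le t}|X_s|>t^{1/2+\varepsilon}\Big)\le t^{-\gamma_0}.
\]
\end{PROP}

\begin{proof}
(i) By \eqref{eq:sums2} we have $A_r\le2$ for large $r$ if $\varepsilon$ is small. Let $t\le\psi(r)$ be dyadic. By Proposition \ref{prop:second}, \eqref{eq:ott} and Chebyshev's inequality, the $r$-truncated walk leaves $B_r$ by time $t$ with probability at most $Ct/\psi(r)$. The same bound holds for the probability that $X$ makes a jump longer than $r$ by time $t$. We choose $t$ comparable to a small multiple of $\psi(r)$.

(ii) Take $r=t$ and $\lambda:=t^{1/2+\varepsilon/2}$, and let $t'\in[t,2t)$ be dyadic. We use Proposition \ref{prop:second} with $\varepsilon/2$, so that $A_r\sigma_r^2\le Ct^{\varepsilon/2}$. By \eqref{eq:ott}, the $r$-truncated walk started at any $x\in B_{2t}$ leaves $B(x,\lambda)$ before $\zeta_{t'}$ with probability at most $Ct^{-\varepsilon/2}\le1/2$.

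If all jumps are shorter than $\lambda$, the walk must leave $k$ successive balls of radius $\lambda$ in order to get farther than $2k\lambda$. The probability that this happens by time $t$ is at most $e\,2^{-k}$. Take $k=\lfloor t^{\varepsilon/2}/2\rfloor$. Finally, $X$ makes a jump of length at least $\lambda$ by time $t$ with probability at most $Ct/\psi(\lambda)\le Ct^{-2\gamma_0}$.
\end{proof}

\section{Transition probability estimates in the case of finite variance}\label{sec:gauss}

Throughout this section $\alpha_1>2$. We compare $X$ with a Brownian motion and deduce a mean value inequality for superharmonic functions. Fix $\delta:=\min\{\gamma,\gamma_0\}/20$. We often use that $E_x\sup_{u\le s}|Y_u|\le Cs$ for all $x$ and $\omega$.

\subsection{The walk observed at the kicks}

By a \emph{$t$-kick} we mean a kick with law $\pi_0^t$ performed at rate $1/t$. By \eqref{eq:kick}, $t^{-1}\pi_0^t\le\kappa p/4$ for large $t$. Hence Section \ref{sec:conc} applies, with $\kappa/2$ in place of $\kappa$, to the walk with one or two families of such kicks removed.

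A \emph{piece} consists of a $t$-kick and the motion up to, but not including, the next $t$-kick. Let $\xi$ be its total displacement and put
\[
\varphi_t(\theta):=\EE E\,e^{i\theta\cdot\xi},\qquad\theta\in\R^d.
\]
By \eqref{eq:sym}, the annealed law of $\xi$ is symmetric. By stationarity, $\varphi_t$ is the product of the characteristic function of $\pi_0^t$ and the annealed characteristic function of the motion which follows the kick.

\begin{LM}\label{lm:pieces}
Typically in $t$, the following holds for all $\theta$, all $N\le t$ and all $|y|\le t^3$. If $\xi_1,\dots,\xi_N$ are the displacements of successive pieces, the first of which starts at $y$, then
\[
\big|Ee^{i\theta\cdot(\xi_1+\dots+\xi_N)}-\varphi_t(\theta)^N\big|\le2Nt^{-\gamma/4}.
\]
\end{LM}

\begin{proof}
Apply Proposition \ref{prop:conc} to the walk without $t$-kicks, with $\pi=\pi_0^t$ and with $f$ equal to the real or imaginary part of $e^{i\theta\cdot w}$. Characteristic functions of pieces are periodic in $\theta$ and have Lipschitz constant at most $Ct$, so a grid of polynomially many $\theta$ suffices. Thus, typically, a piece started at any point of $B_{t^5}$ has characteristic function within $t^{-\gamma/4}$ of $\varphi_t$ at every $\theta$.

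The first $N$ pieces stay in $B_{t^5}$ except with probability $Ct^{-3}$. The claim follows by induction on $N$, conditioning on the starting point of the last piece.
\end{proof}

The next lemma rules out subdiffusive behaviour.

\begin{LM}\label{lm:lower}
Let $\varepsilon>0$. For all large $t$ and every unit vector $e$ there is $u\in(0,t^{-1/2+\varepsilon}]$ such that $|\varphi_t(ue)|\le1/2$.
\end{LM}

\begin{proof}
Put $N:=t^\delta$, $T:=Nt$ and $m:=\lfloor\sqrt N/10\rfloor$. We first show that, for large $t$,
\begin{equation}\label{eq:step}
|\varphi_t(\theta)|\le1/2\quad\Longrightarrow\quad|\varphi_T(\theta/m)|\le1/2.
\end{equation}

Run the walk up to its first $T$-kick and cut it at the $t$-kicks. Merge the two clocks into one clock of rate $1/t+1/T$. Then the displacement consists of an initial stretch followed by $G$ \emph{modified} pieces. A modified piece is an ordinary piece stopped before its first $T$-kick. The number $G$ is independent of the initial stretch and of the modified pieces, and $P(G\ge k)=(N/(N+1))^k$.

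The annealed characteristic function $\varphi'$ of a modified piece satisfies $|\varphi'-\varphi_t|\le2/N$. Since $|\varphi'|^2$ is a real characteristic function and $1-\cos mx\le m^2(1-\cos x)$,
\[
1-|\varphi'(\theta/m)|\ge\frac{1-|\varphi'(\theta/m)|^2}2\ge\frac{1-|\varphi'(\theta)|^2}{2m^2}\ge\frac{35}N .
\]
Lemma \ref{lm:pieces} holds for modified pieces, with the same proof. We condition on the initial stretch and on $G$, and obtain
\[
|\varphi_T(\theta/m)|\le E|\varphi'(\theta/m)|^G+2Nt^{-\gamma/4}+o(1)=\frac1{1+N(1-|\varphi'(\theta/m)|)}+o(1).
\]
The right-hand side is at most $1/36+o(1)$, which proves \eqref{eq:step}.

Fix a large $t_0$. For $t\in[t_0,t_0^{1+\delta}]$, the kick alone gives $|\varphi_t(ue)|\le1/2$ with $u=C/\ell_t\le1$. Every larger $t$ is reached from this interval by $O(\log\log t)$ applications of \eqref{eq:step}. Each application multiplies the time by some $N$ and divides $u$ by at least $\sqrt N/11$. Hence the conclusion holds with $u\le t^{-1/2}(\log t)^C$.
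\end{proof}

\subsection{Gaussian approximation}

\begin{PROP}\label{prop:clt}
There are a deterministic positive definite matrix $D$ and $c>0$ such that, typically in $S$,
\[
\big|E_0e^{i\theta\cdot X_s}-e^{-s\,\theta\cdot D\theta/2}\big|\le s^{-c},\qquad s\in[S,2S],\quad|\theta|\le s^{-1/2+c}.
\]
\end{PROP}

\begin{proof}
Put $\varepsilon:=\delta/100$ and $D_t:=t^{-1}\EE E[\xi\xi^{\top};|\xi|\le t^{1/2+\varepsilon}]$. A piece lasts longer than $t\log^2t$ with negligible probability. So Proposition \ref{prop:exit}(ii), used with $\varepsilon/2$, shows that $\EE P(|\xi|>t^{1/2+\varepsilon})\le Ct^{-\gamma_0}$. It follows that $1-\varphi_t(\theta)\le t\,\theta\cdot D_t\theta/2+Ct^{-\gamma_0}$. By Lemma \ref{lm:lower},
\begin{equation}\label{eq:Dt}
t^{-2\varepsilon}/2\le e\cdot D_te\le t^{2\varepsilon}\qquad\text{for all unit vectors }e.
\end{equation}
By Taylor's formula and symmetry,
\begin{equation}\label{eq:taylor}
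\varphi_t(\theta)=1-t\,\theta\cdot D_t\theta/2+O\big(t^{-\gamma_0}+|\theta|^4t^{2+4\varepsilon}\big).
\end{equation}

Let
\begin{equation}\label{eq:range}
t^\delta/8\le s/t\le8t^\delta,\qquad|\theta|\le s^{-1/2}t^{\delta/20},
\end{equation}
and put $N:=\lfloor s/t\rfloor$. Then \eqref{eq:taylor} gives $\varphi_t(\theta)^N=e^{-s\,\theta\cdot D_t\theta/2}+O(t^{-\delta/2})$.

Let $V$ be the time of the $(N+1)$-st $t$-kick. Then $X_{V-}$ is the sum of the initial stretch and of $N$ pieces. With $\Delta:=\lceil tN^{2/3}\rceil$, Chebyshev's inequality gives $P(|V-s|\ge\Delta)\le CN^{-1/3}$. We apply Proposition \ref{prop:exit}(ii) to the initial stretch and to the interval $[s-\Delta,s+\Delta]$. It shows that $X_s$ differs from the sum of the $N$ pieces by at most $C\Delta^{1/2+\varepsilon}$, except with probability $Ct^{-\delta/3}$. Moreover, $|\theta|\Delta^{1/2+\varepsilon}\le Ct^{-\delta/11}$. By Lemma \ref{lm:pieces}, typically in $t$ and throughout the range \eqref{eq:range},
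\begin{equation}\label{eq:cltt}
E_0e^{i\theta\cdot X_s}=e^{-s\,\theta\cdot D_t\theta/2}+O(t^{-\delta/11}).
\end{equation}

We compare \eqref{eq:cltt} for $t$ and for $2t$, in an environment where both hold. Take $s=t^{1+\delta}$ and $\theta=ue$ with $su^2\,e\cdot D_te=1$, which is allowed by \eqref{eq:Dt}. This gives
\[
\frac{e\cdot D_{2t}e}{e\cdot D_te}=1+O(t^{-\delta/11})
\]
uniformly in $e$. Hence $D_t$ converges along dyadic $t$ to a positive definite matrix $D$, and $e\cdot D_te=(1+O(t^{-\delta/11}))\,e\cdot De$. We may therefore replace $D_t$ by $D$ in \eqref{eq:cltt}. It remains to choose a dyadic $t$ with $t^{1+\delta}\le S<(2t)^{1+\delta}$.
\end{proof}

Let $g_s$ be the centred Gaussian density with covariance $sD$. Proposition \ref{prop:clt} describes $X_s$ only at resolution $s^{1/2-c}$. We now reach a much finer resolution.

\begin{LM}\label{lm:llt}
Put $u:=S^{1/\alpha_2}$. There is $c>0$ such that, typically in $S$, for all $s\in[S,2S]$ and all measurable $h:\R^d\to[0,1]$,
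\[
|E_0(g_u*h)(X_s)-(g_{s+u}*h)(0)|\le S^{-c}.
\]
\end{LM}

\begin{proof}
Let $c_0$ be the exponent from Proposition \ref{prop:clt} and put $c_1:=c_0/(4d)$. Consider first a time $s$ and $w:=s^{1-c_1}$. By Fourier inversion, the densities $E_0g_w(\cdot-X_s)$ and $g_{s+w}$ differ by at most $Cs^{-c_0}w^{-d/2}$ at every point. Here the frequencies $|\theta|>s^{-1/2+c_0}$ contribute less than any power of $1/s$. We integrate over the ball of radius $s^{1/2+c_1}$, outside of which $g_{s+w}$ has negligible mass. Since both functions are probability densities, their $L^1$ distance is at most $s^{-c_0/2}$. A further convolution does not increase this distance. Therefore
\begin{equation}\label{eq:onestep}
|E_0(g_w*h)(X_s)-(g_{s+w}*h)(0)|\le s^{-c_0/2}\qquad\text{whenever }w\ge s^{1-c_1}.
\end{equation}

Now let $s\in[S,2S]$. Put $s_1:=u$ and $s_{i+1}:=s_i^{1+c_1}$, and continue as long as the sum of these numbers is at most $s/2$. Add one last term $s_k$ so that $s_1+\dots+s_k=s$. The number $k$ is bounded, and $u+s_1+\dots+s_{i-1}\ge s_i^{1-c_1}$ for every $i\le k$ when $S$ is large.

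Use the Markov property and apply \eqref{eq:onestep} to the last interval of time, of length $s_1$, then to the preceding one, of length $s_2$, and so on. Typically \eqref{eq:onestep} holds for all starting points in $B_{S^3}$, and the walk leaves this ball with probability at most $CS^{-2}$. Each step thus costs at most $u^{-c_0/2}+CS^{-2}$.
\end{proof}

\subsection{Mean value inequality}

\begin{PROP}\label{prop:mean}
There is $c>0$ such that, typically in $r$, every $h:\Z^d\to[0,1]$ which is superharmonic in $B_r$ satisfies
\[
h(0)\ge\frac c{|B_{r/4}|}\sum_{w\in B_{r/4}}h(w)-r^{-c}.
\]
\end{PROP}

\begin{proof}
Extend $h$ to $\R^d$ so that it is constant on the unit cubes centred at lattice points. Let $S:=r^{2-\varepsilon}$ with a small $\varepsilon>0$ to be chosen, $u:=S^{1/\alpha_2}$ and $\tau:=\tau_{B_r}$.

By \eqref{eq:p} and \eqref{eq:scaling}, the mass which $g_u$ gives to the cube centred at $z$ is at most $C\psi(\sqrt u)p(z)\le C\sqrt S\,p(z)$. Hence
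\[
|h-g_u*h|^2\le C\sqrt S\;\Gamma h\qquad\text{on }\Z^d.
\]
Let $y\in B_{2r/3}$. Since $Lh\le0$ in $B_r$ and $0\le h\le1$, Dynkin's formula gives $E_y\int_0^\tau(-Lh)(X_s)\,ds\le1$. Applied to $h^2$, it then gives $E_y\int_0^\tau\Gamma h(X_s)\,ds\le3$. By the Cauchy--Schwarz inequality,
\[
\frac1S\int_S^{2S}E_y\big[|h-g_u*h|(X_s);s<\tau\big]\,ds\le CS^{-1/4}.
\]
Proposition \ref{prop:exit}(ii), used with $\varepsilon/8$, gives $P_y(\tau\le2S)\le S^{-\gamma_0}$. We average the inequality $h(y)\ge E_y[h(X_s);s<\tau]$ over $s\in[S,2S]$ and apply Lemma \ref{lm:llt}. The result is
\begin{equation}\label{eq:K}
h(y)\ge(K*h)(y)-S^{-c_2},\qquad K:=\frac1S\int_S^{2S}g_{s+u}\,ds,
\end{equation}
where $c_2\in(0,1/4)$ does not depend on $\varepsilon$. The function $K*h$ has Lipschitz constant at most $CS^{-1/2}$. After decreasing $c_2$, we may thus assume that \eqref{eq:K} holds for all $y\in\R^d$ with $|y|<r/2$.

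Let $\mathcal W$ be the Brownian motion with covariance $D$ started at $0$. Then $K$ is the density of $\mathcal W$ at an independent random time in $[S,3S]$. Iterating \eqref{eq:K} $N:=\lceil r^\varepsilon\rceil$ times gives
\[
h(0)\ge E\Big[h(\mathcal W_V);\ \sup_{s\le V}|\mathcal W_s|<r/2\Big]-NS^{-c_2},
\]
where $V\in[r^2,6r^2]$ is independent of $\mathcal W$. By Brownian scaling, at such times the density of $\mathcal W$ killed on leaving $\{|y|<r/2\}$ is at least $cr^{-d}$ on $\{|y|<r/3\}$. The choice $\varepsilon=c_2/2$ makes $NS^{-c_2}\le r^{-c_2}$ for large $r$.
\end{proof}

\section{Proof of the Harnack inequality}\label{sec:harnack}

We now treat the two cases together. Put $\Phi(r):=\psi(r)$ if $\alpha_2<2$, and $\Phi(r):=r^2$ if $\alpha_1>2$. In both cases $\Phi\le C\psi$. Given positive constants $C_1,\dots,C_4$, we call a ball $B=B(x,r)$ \emph{good} if the following two conditions hold.
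\begin{itemize}
\item[(G1)] $P_x(\tau_B>C_1\Phi(r))\ge1/2$ and $\max_{y\in B}E_y\tau_B\le C_2\Phi(r)$.
\item[(G2)] Every $h:\Z^d\to[0,1]$ which is superharmonic in $B$ satisfies
\[
h(x)\ge\frac{C_3}{|B_{r/4}|}\sum_{w\in B(x,r/4)}h(w)-r^{-C_4}.
\]
\end{itemize}

\begin{LM}\label{lm:jump}
Let $B=B(x,r)$ satisfy \textup{(G1)}. Let $k\ge0$ be a function on $\Z^d$ such that $k(w)\le\omega_y(w-y)$ for all $y\in B$ and $w\in\Z^d$, and such that $|k|:=\sum_wk(w)\le1/(4C_1\Phi(r))$. If $f\ge0$ is superharmonic in $B$, then
\[
f(x)\ge\frac{C_1}4\,\Phi(r)\sum_wk(w)f(w).
\]
\end{LM}

\begin{proof}
While the walk is in $B$, we may construct it with a clock of rate $|k|$, at whose rings it jumps to an independent point with law $k/|k|$. Let $\nu$ be the first ring. By (G1), $P_x(\nu\wedge\tau_B>C_1\Phi(r))\ge1/4$. Hence
\[
P_x(\nu\le\tau_B)=|k|\,E_x[\nu\wedge\tau_B]\ge|k|\,C_1\Phi(r)/4.
\]
By optional stopping, $f(x)\ge E_x[f(X_\nu);\nu\le\tau_B]=P_x(\nu\le\tau_B)\sum_wk(w)f(w)/|k|$.
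\end{proof}

\begin{PROP}\label{prop:good}
There are $C_1,C_2>0$ and $C_3,C_4\in(0,1)$ such that $B_r$ is good, typically in $r$.
\end{PROP}

\begin{proof}
Let $\alpha_2<2$. The first part of (G1) is Proposition \ref{prop:exit}(i). The second part holds because jumps of length at least $2r$ occur at rate at least $c/\psi(r)$. Condition (G2) follows from Lemma \ref{lm:jump} with $k=c\,j(r)\one_{B_{r/4}}$ and $c$ small.

Let $\alpha_1>2$. Then (G2) is Proposition \ref{prop:mean}. By Proposition \ref{prop:clt}, the law of $Y_s/\sqrt s$ is typically close to the centred Gaussian law with covariance $D$, uniformly over $s\in[r,r^3]$ and over starting points in $B_{r^2}$. In particular $P_y(|Y_{r^2}|\ge2r)\ge c$ for all $y\in B_r$. By the Markov property, this gives the second part of (G1).

For small fixed $C_1$ and $t=C_1r^2$, the same approximation gives $P_y(|Y_{\zeta_t}|\ge r/2)\le1/20$ for all $y\in B_{r^2}$. The probability of a jump from $B_r$ to the complement of $B_{r^2}$ before $\zeta_t$ tends to zero. Thus \eqref{eq:ott} yields $P_0(\tau_{B_r}\le t)\le e/9<1/2$.
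\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By stationarity we may assume that the ball is centred at the origin. We first treat $a=1/40$. By Proposition \ref{prop:good}, typically in $n$, all balls $B(x,r)$ with $|x|\le n$ and integer $r\in[\sqrt n,n]$ are good. Fix such an environment. Let $f\ge0$ be harmonic in $B_n$ and let $x_0\in B_{n/40}$. Put $\alpha:=d+\alpha_2$ and $B:=B(x_0,\lfloor n/2\rfloor)$.

For small $c$, the function $k(w)=c\,j(n+|w|)$ satisfies the assumptions of Lemma \ref{lm:jump} for the ball $B$. Hence
\begin{equation}\label{eq:tail}
\Phi(n)\sum_wj(n+|w|)f(w)\le Cf(x_0).
\end{equation}
In particular,
\begin{equation}\label{eq:apriori}
\max_{B_n}f\le Cn^{\alpha}f(x_0).
\end{equation}
For $M>0$ the function $(f\wedge M)/M$ is superharmonic in $B$. Since $B_{n/12}\subset B(x_0,\lfloor n/2\rfloor/4)$, condition (G2) gives
\begin{equation}\label{eq:weak}
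\sum_{w\in B_{n/12}}f(w)\wedge M\le Cn^d\big(f(x_0)+Mn^{-C_4}\big).
\end{equation}

Put $m(s):=\max_{B_s}f$ and $\varepsilon:=C_4/(2d)$. Let $r\ge n^{1-\varepsilon}$ be an integer, let $s+2r\le n/12$, and let $x\in B_s$. We may assume that $M:=m(s+2r)$ is positive. Write $f=f_1+f_2$, where $f_1$ and $f_2$ are harmonic in $B(x,r)$ and equal $f\one_{B(x,2r)}$ and $f\one_{B(x,2r)^c}$, respectively, outside $B(x,r)$. Then $0\le f_1\le f\wedge M$.

If $|w-x|\ge2r$ and $y\in B(x,r)$, then
\[
\omega_y(w-y)\le Cj(|w-x|)\le C\frac{j(r)}{j(n)}\,j(n+|w|)\le C\Big(\frac nr\Big)^\alpha j(n+|w|).
\]
Therefore (G1) and \eqref{eq:tail} give
\[
f_2(x)\le C\,E_x\tau_{B(x,r)}\Big(\frac nr\Big)^\alpha\sum_wj(n+|w|)f(w)\le C\Big(\frac nr\Big)^\alpha f(x_0).
\]
We apply (G2) to $1-f_1/M$ and use \eqref{eq:weak}. This gives
\[
f_1(x)\le\Big(1-C_3+r^{-C_4}+C\Big(\frac nr\Big)^dn^{-C_4}\Big)M+C\Big(\frac nr\Big)^df(x_0).
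\]
Since $(n/r)^d\le n^{C_4/2}$, we conclude that for large $n$,
\begin{equation}\label{eq:growth}
m(s)\le\vartheta\,m(s+2r)+C\Big(\frac nr\Big)^\alpha f(x_0),\qquad\vartheta:=1-C_3/2.
\end{equation}

Define $\rho\in(0,1)$ by $\rho^{2\alpha/\varepsilon}=\vartheta$, and put $r_i:=\lfloor(1-\rho)\rho^in/40\rfloor$ for $i\ge0$. Then $n/40+2\sum_ir_i\le n/12$. Let $I$ be the first index with $r_I<n^{1-\varepsilon}$. Then $\rho^I\le Cn^{-\varepsilon}$, so $\vartheta^I\le Cn^{-2\alpha}$. Iterating \eqref{eq:growth} with the radii $r_0,\dots,r_{I-1}$ and using \eqref{eq:apriori}, we obtain
\[
m(n/40)\le\vartheta^Im(n)+Cf(x_0)\sum_{i\ge0}\vartheta^i\rho^{-\alpha i}\le Cf(x_0).
\]
This is \eqref{eq:harnack} for $a=1/40$.

For general $a<1$ put $n':=\lfloor(1-a)n/2\rfloor$. Typically in $n$, the inequality just proved holds for all balls $B(y,n')\subset B_n$. Any two points of $B_{an}$ are joined by a chain of centres of such balls in which consecutive centres are at distance less than $n'/40$. The length of the chain is bounded in terms of $a$. Applying the inequality along the chain completes the proof.
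\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first statement follows from Theorem \ref{tm:main}, a union bound over $|x|\le n$ and the Borel--Cantelli lemma. If $f\ge0$ is harmonic in $\Z^d$, then so is $g:=f-\inf f$. For every $y$ and all large $n$ we have $g(y)\le c_{1/2}\min_{B_{n/2}}g$. The right-hand side tends to zero, so $g=0$.
\end{proof}

\end{document}
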